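# Global existence for the compressible Navier–Stokes equations with acoustic data of optimal size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the barotropic compressible Navier–Stokes equations with viscosity $\nu$ near a state of rest in $\mathbb R^d$, $d=2,3$. We prove global existence, with bounds uniform in $\nu$, when the density perturbation and the potential part of the velocity have size $c\,\nu^{(5-d)/4}$ and the solenoidal part has size $c\,\nu$. For unit viscosity, the low frequencies of the acoustic part need only be small in $\dot B^{1}_{2,1}(\mathbb R^3)$ or $\dot B^{1/4}_{2,1}(\mathbb R^2)$. This doubles the gain over the critical index obtained by Fang, Zhang and Zi. We also show that the exponent is optimal: smooth irrotational data of size $K\nu^{(5-d)/4}$ can be amplified by an arbitrarily large factor when $K$ is large. The existence proof combines a frequency-localized energy method with bilinear estimates for sound waves.

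## 1. Introduction

A sound wave of finite amplitude steepens as it travels, while viscosity and geometric spreading work against the steepening. A basic question in nonlinear acoustics is how strong the wave may be, compared with the viscosity, before steepening takes over. We consider this question for the system

$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad
\rho(\partial_tu+u\cdot\nabla u)+\nabla P(\rho)=\nu\mathcal Au,
\tag{1.1}
$$

where $t>0$, $x\in\mathbb R^d$ and $d\in\{2,3\}$. Here $\rho=1+a$ is the density, $u$ is the velocity and $\nu>0$ is the viscosity. The Lamé operator is $\mathcal A=\mu\Delta+(1-\mu)\nabla\operatorname{div}$, with $\mu>0$ fixed. The pressure is smooth and $P'(1)=1$. We write $\mathbb P$ and $\mathbb Q$ for the projections onto solenoidal and potential fields, and call $(a,\mathbb Qu)$ the acoustic part of the solution.

Global solutions near $(1,0)$ were first constructed by Matsumura and Nishida [16]. Danchin [5] obtained them in critical Besov spaces. For $\nu=1$ he assumes that the low frequencies of the data are small in $\dot B^{d/2-1}_{2,1}$. After rescaling, this allows perturbations of Sobolev size $c\nu$. The theory was extended to $L^p$ based spaces in [2, 3, 12], and the range of $p$ was recently enlarged by Guo, Song and Yang [11] and by Chen and Guo [4]. Dispersion of sound was used in [6, 10] to treat fixed large data at small Mach number. For spatially localized data, the dependence on $\nu$ in viscous wave equations was studied by vector fields in [13].

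The closest earlier work is that of Fang, Zhang and Zi [8]. Using Strichartz estimates, they showed that the low frequencies of the acoustic part need only be small in $\dot B^{d/2-1+\alpha}_{2,1}$, provided

$$\alpha<\tfrac18\quad(d=2),\qquad \alpha\le\tfrac14\quad(d=3).$$

This corresponds to acoustic data of Sobolev size $c\nu^{1-\alpha}$. To our knowledge, this range has not been improved and the largest admissible $\alpha$ has remained unknown.

We prove that the largest value is $\alpha=(d-1)/4$, and that it is attained. Throughout, we set

$$
\gamma=\frac{5-d}{4},\qquad s=\frac d2-\gamma=\frac{3d-5}{4}.
$$

The following heuristic explains these numbers. A beam of unit wavelength and width $\nu^{-1/2}$ does not spread before the viscous time $1/\nu$. If its amplitude is $\delta$, it steepens at time $1/\delta$, and its Sobolev norm is $\delta\nu^{-(d-1)/4}$. The two times agree when this norm is $\nu^\gamma$.

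Our starting point is the method used by Said-Houari [18] for the Jordan–Moore–Gibson–Thompson equation; see also [5, 19]. A Lyapunov functional, built from well-chosen combinations of the unknowns, is estimated on each dyadic block. This yields an energy norm that is bounded in time and a dissipation norm that is square integrable in time, without any use of linear decay.

The square integrability is what we exploit. It allows the nonlinear terms to be measured in $L^2_{t,x}$, where products of waves satisfy sharp bilinear estimates [9, 15]. These hold in three dimensions although the $L^2_tL^\infty_x$ Strichartz estimate fails. A second such estimate uses the fact that sound travels while vorticity does not. It controls the coupling between the two, which is the obstacle described in [8] for the $L^2$ framework.

Section 2 sets up the equations and the norms, and Section 3 states and discusses the results. Global existence is proved in Section 4 and optimality in Section 5. Appendix A lists the known results that we use.

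### 1.1. Notation

We write $\Lambda=|D|$ and $f_j=\dot\Delta_jf$ for the homogeneous dyadic blocks, whose spectrum lies in $\{\frac342^j\le|\xi|\le\frac832^j\}$. The $L^2(\mathbb R^d)$ norm is $\|\cdot\|$. The Besov and Chemin–Lerner norms are

$$
|f|_\theta=\sum_j2^{j\theta}\|f_j\|,\qquad
\|f\|_{r,\theta}=\sum_j2^{j\theta}\|f_j\|_{L^r(0,T;L^2)}.
$$

The symbols $|f|^\ell_\theta$ and $|f|^h_\theta$ denote the parts of the first sum with $2^j\nu\le1$ and $2^j\nu>1$. Implicit constants never depend on $\nu$ or $T$.

## 2. Preliminaries

Let $U=(a,u)$, $q=\mathbb Qu$ and $v=\mathbb Pu$. Fix $\sigma>1$. The results are stated in terms of

$$
\begin{aligned}
\mathcal E_\nu(U)&=\nu^{-\gamma}|(a,q)|^\ell_s+\nu^{-1}|v|^\ell_{d/2-1}+\nu^{-1}|(\nu\nabla a,u)|^h_{d/2-1},\\
\mathcal Z_\nu(U)&=|U|^\ell_\sigma+\nu^{d/2-1-\sigma}|(\nu\nabla a,u)|^h_{d/2-1}.
\end{aligned}
$$

If $\sigma\ge d/2$, then $\mathcal Z_\nu(U)\lesssim|U|_\sigma$.

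The function $\widetilde U(t,x)=U(\nu t,\nu x)$ solves (1.1) with unit viscosity. Moreover $\mathcal E_1(\widetilde U)\approx\mathcal E_\nu(U)$ and $\mathcal Z_1(\widetilde U)\approx\nu^{\sigma-d/2}\mathcal Z_\nu(U)$. We therefore take $\nu=1$ in the rest of this section and in Section 4. The system becomes

$$
\partial_ta+\operatorname{div}u=F,\qquad \partial_tu-\mathcal Au+\nabla a=g,
\tag{2.1}
$$

with

$$
F=-\operatorname{div}(au),\qquad g=-u\cdot\nabla u-I(a)\mathcal Au-\nabla G(a).
$$

Here $I(a)=a/(1+a)$, $G'(a)=P'(1+a)/(1+a)-1$, and $G(0)=G'(0)=0$.

Put $z=a+i\Lambda^{-1}\operatorname{div}u$. Then

$$
(\partial_t-i\Lambda)z=i\Delta\operatorname{Im}z+F+i\Lambda^{-1}\operatorname{div}g,\qquad
\partial_tv-\mu\Delta v=\mathbb Pg.
\tag{2.2}
$$

Both $a$ and $q$ are obtained from $z$ and $\bar z$ by Fourier multipliers of order zero.

**Low frequencies.** For $j\le0$ and $\kappa\in\{0,\pm1\}$, define on $[0,T]$

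$$
\begin{aligned}
\|f\|_{Y_j}&=\inf_{f=f'+f''}\big(\|f'\|_{L^1L^2}+2^{-j}\|f''\|_{L^2L^2}\big),\\
\|f\|_{X^\kappa_j}&=\|f\|_{L^\infty L^2}+2^j\|f\|_{L^2L^2}+\|(\partial_t-i\kappa\Lambda)f\|_{Y_j}.
\end{aligned}
$$

The first two terms of $X_j^\kappa$ are the energy and the dissipation. The third records the speed of propagation, as in the dissipative Bourgain spaces of [17]. We set

$$
A_j=\|z_j\|_{X^1_j},\quad V_j=\|v_j\|_{X^0_j},\quad N_j=A_j+V_j,\quad
e_j=2^{js}A_j+2^{j(d/2-1)}V_j,
$$

$$
L_\theta=\sum_{j\le0}2^{j\theta}N_j,\qquad
\|f\|_{Y^\theta}=\sum_{j\le0}2^{j\theta}\|f_j\|_{Y_j}.
$$

Both $L_\theta$ and $\|f\|_{Y^\theta}$ decrease as $\theta$ increases. Splitting $f$ at the level $\|f(t)\|=2^{3j/2}\|f\|_{L^{4/3}L^2}$ gives $\|f\|_{Y_j}\lesssim2^{-j/2}\|f\|_{L^{4/3}L^2}$. Hence

$$
\|f\|_{Y^\theta}\lesssim\min\big\{\|f\|_{1,\theta},\ \|f\|_{4/3,\theta-1/2},\ \|f\|_{2,\theta-1}\big\}.
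\tag{2.3}
$$

**High frequencies.** The energy, the dissipation and their combined norm are

$$
\mathsf K(t)=|(\nabla a,u)|^h_{d/2-1},\qquad
\mathsf D(t)=|\nabla a|^h_{d/2-1}+|u|^h_{d/2+1},
$$

$$
H=\sup_{[0,T]}\mathsf K+\Big(\int_0^T\mathsf K\mathsf D\,dt\Big)^{1/2}.
$$

The full norm is

$$E=E(T)=\sum_{j\le0}e_j+H.$$

Finally, we write $f^\ell=\sum_{j\le0}f_j$ and $f^h=f-f^\ell$, and we abbreviate $b=a^\ell$ and $p=q^\ell$.

## 3. Main results

**Theorem 3.1.** *Let $d\in\{2,3\}$ and $\sigma>1$. There are $c,C>0$, depending only on $d,\mu,P,\sigma$, with the following property. Let $\nu>0$, $a_0\in\dot B^{d/2-1}_{2,1}\cap\dot B^{d/2}_{2,1}$ and $u_0\in\dot B^{d/2-1}_{2,1}$, and suppose that*

$$\mathcal E_\nu(U_0)\le c.$$

*Then (1.1) has a unique global solution with $|a|\le\frac12$ and*

$$
a\in C(\mathbb R_+;\dot B^{d/2-1}_{2,1}\cap\dot B^{d/2}_{2,1}),\qquad
u\in C(\mathbb R_+;\dot B^{d/2-1}_{2,1})\cap L^1_{\rm loc}(\mathbb R_+;\dot B^{d/2+1}_{2,1}).
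\tag{3.1}
$$

*For all $t\ge0$,*

$$
\mathcal E_\nu(U(t))\le C\mathcal E_\nu(U_0),\qquad
\mathcal Z_\nu(U(t))\le C\mathcal Z_\nu(U_0).
\tag{3.2}
$$

The norm of the acoustic part in $\dot B^{d/2-1}_{2,1}$ may be arbitrarily large and does not enter the estimates.

**Corollary 3.2.** *Let $0<\nu\le1$ and $U_0\in H^3\cap\dot B^{d/2-1}_{2,1}$, and put*

$$
\varepsilon=\|(a_0,\mathbb Qu_0)\|_{H^3}+\nu^{\gamma-1}\big(\|\mathbb Pu_0\|_{H^3}+|\mathbb Pu_0|_{d/2-1}\big).
$$

*There are $c,C>0$, independent of $\nu$, such that if $\varepsilon\le c\nu^\gamma$, then the solution is global and*

$$
\sup_{t\ge0}\big(\|\nabla\rho(t)\|_{L^2}+\|\rho(t)-1\|_{L^\infty}\big)\le C\varepsilon.
$$

**Theorem 3.3.** *Assume that $\Gamma:=1+P''(1)/2\ne0$. For every $m\in\mathbb N$ and $M>0$ there are $K_0,\nu_0>0$ with the following property. For each $\nu\in(0,\nu_0]$ there are nonzero data $U_0\in C_c^\infty(\mathbb R^d)$ with*

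$$\mathbb Pu_0=0,\qquad\|U_0\|_{H^m}\le K_0\nu^\gamma,$$

*whose solution exists in $H^3$ up to a time $t_*\le1/\nu$ and satisfies*

$$\|\nabla\rho(t_*)\|_{L^2}\ge M\|U_0\|_{H^m}.$$

### 3.1. Discussion of the main results

1. The admissible Sobolev sizes of the acoustic part compare as follows.

   | | $d=2$ | $d=3$ |
   |---|---|---|
   | Danchin [5] | $\nu$ | $\nu$ |
   | Fang–Zhang–Zi [8] | $\nu^{7/8+}$ | $\nu^{3/4}$ |
   | Theorem 3.1 | $\nu^{3/4}$ | $\nu^{1/2}$ |

2. The condition $\Gamma\ne0$ is genuine nonlinearity, and it holds for all polytropic gases. Under it, Corollary 3.2 fails if $c$ is replaced by any function of $\nu$ that tends to infinity as $\nu\to0$. The threshold is thus exactly of order $\nu^\gamma$, with no logarithmic correction.

3. Under the same condition, Theorem 3.1 fails if $s$ is replaced by any $s'>s$ and $\gamma$ by $d/2-s'$. Indeed, for fixed $M$, $m=3$ and small $\nu$, the data of Theorem 3.3 would satisfy the modified hypothesis. The bound on $\mathcal Z_\nu$ with $\sigma=2$ and the $L^2$ energy identity would then give $\|\nabla\rho(t_*)\|\le C\|U_0\|_{H^3}$, which is false for $M>C$.

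4. If $\nu=\epsilon$, then $(\rho,\epsilon^{-1}u)(t/\epsilon,x)$ solves the system with Mach number $\epsilon$ and unit viscosity. In that scaling, Corollary 3.2 allows ill-prepared acoustic data of size $c\,\epsilon^{-(d-1)/4}$.

5. Theorem 3.3 asserts the loss of uniform stability, not blow-up. The paper [8] also treats $d\ge4$ and solenoidal data in $L^p$ based spaces, which we do not consider.

## 4. Energy estimates

Theorem 3.1 rests on the following a priori bound.

**Proposition 4.1.** *There is $\eta>0$ such that every solution of (2.1) on $[0,T]$ in the class (3.1) with $E\le\eta$ satisfies*

$$
E\lesssim\mathcal E_1(U_0)+E^2,\qquad
L_\sigma+H\lesssim\mathcal Z_1(U_0)+E(L_\sigma+H).
$$

We first record some consequences of the definitions. Since $d/2-1\le s\le(d-1)/2$, we have $L_s\le E$ and, for $2\le r\le\infty$,

$$
\begin{gathered}
\|U^\ell\|_{r,\theta+2/r}\lesssim L_\theta,\\
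\|U^\ell\|_{\infty,d/2}+\|U^\ell\|_{4,d/2}+\|U^\ell\|_{2,(d+1)/2}+\|v^\ell\|_{2,d/2}\lesssim E.
\end{gathered}
\tag{4.1}
$$

For the high frequencies, with the same range of $r$,

$$
\mathsf K\le\min(\mathsf D,E),\qquad
|u^h|^2_{d/2}\lesssim\mathsf K\mathsf D,\qquad
\|\mathsf K\|_{L^r_T}+\big\||u^h|_{d/2}\big\|_{L^2_T}\lesssim H.
\tag{4.2}
$$

In particular $|a|_{d/2}\lesssim E$. We take $\eta$ so small that $|b|+|a^h|\le\frac12$ pointwise.

### 4.1. Frequency-localized estimates

Following [5], we use the functional

$$\mathcal L_j^2=\|q_j+\nabla a_j\|^2+\|q_j\|^2+2\|a_j\|^2\approx\|(a_j,\nabla a_j,q_j)\|^2.$$

Since $\mathcal Aq=\Delta q=\nabla\operatorname{div}q$, system (2.1) gives $\partial_t(q+\nabla a)+\nabla a=\mathbb Qg+\nabla F$. The cross terms cancel, and

$$
\begin{aligned}
\frac12\frac d{dt}\mathcal L_j^2+\|\nabla q_j\|^2+\|\nabla a_j\|^2
={}&(\mathbb Qg_j,2q_j+\nabla a_j)+2(F_j,a_j)\\
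&+(\nabla F_j,q_j+\nabla a_j).
\end{aligned}
\tag{4.3}
$$

The dissipation on the left is bounded below by $c\min(4^j,1)\mathcal L_j^2$.

**Lemma 4.2.** *For $j\le0$,*

$$
A_j\lesssim\|z_j(0)\|+\|(F_j,\mathbb Qg_j)\|_{Y_j},\qquad
V_j\lesssim\|v_j(0)\|+\|\mathbb Pg_j\|_{Y_j}.
$$

*Proof.* Here $\mathcal L_j\approx\|z_j\|$, and (4.3) yields

$$
\mathcal L_j(t)\le e^{-c4^jt}\mathcal L_j(0)+C\int_0^te^{-c4^j(t-t')}\|(F_j,\mathbb Qg_j)(t')\|\,dt'.
$$

Young's inequality bounds the first two terms of $A_j$. The third is bounded by (2.2), since $\|\Delta z_j\|_{Y_j}\lesssim2^j\|z_j\|_{L^2L^2}$. The same argument applies to the heat equation for $v_j$. ∎

Next we separate the nonlinear terms that contain only low frequencies:

$$
F=-\operatorname{div}(bu^\ell)-\operatorname{div}r_1,\qquad
g=-g_\flat-\nabla r_2-r_3,
\tag{4.4}
$$

where

$$
\begin{aligned}
g_\flat&=u^\ell\cdot\nabla u^\ell+I(b)\mathcal Au^\ell+\nabla G(b),\\
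r_1&=a^hu^\ell+au^h,\qquad r_2=G(a)-G(b),\\
r_3&=u^\ell\cdot\nabla u^h+u^h\cdot\nabla u^\ell+u^h\cdot\nabla u^h+I(a)\mathcal Au^h+(I(a)-I(b))\mathcal Au^\ell.
\end{aligned}
$$

**Lemma 4.3.** *At almost every time,*

$$|r_2|_{d/2}+|r_3|_{d/2-1}\lesssim E\mathsf D.\tag{4.5}$$

*Moreover,*

$$\|(\operatorname{div}r_1,\nabla r_2)\|_{Y^s}+\|r_3\|_{Y^{d/2-1}}\lesssim EH.\tag{4.6}$$

*Proof.* Write $r_2=a^h\int_0^1G'(b+ya^h)\,dy$, and similarly for $I(a)-I(b)$. By (A.1) and (A.4),

$$
\|r_1\|+\|r_2\|+|r_2|_{d/2}\lesssim E\mathsf K,\qquad |I(a)-I(b)|_{d/2-1}\lesssim\mathsf K.
$$

Apply (A.1) to the five products in $r_3$. Use the indices $(\frac d2,\frac d2-1)$ for the first and fourth, and $(\frac d2-1,\frac d2)$ for the others. This proves (4.5).

Since $s>0$, we have $\|\nabla f\|_{Y^s}\lesssim\|f\|_{L^2L^2}$. With (4.2), this bounds the first norm in (4.6).

For $r_3$ we now use (A.2). Take the indices $(\frac d2,\frac d2-2)$ for the first and fourth products, $(\frac d2-2,\frac d2)$ for the second, and $(\frac d2-1,\frac d2-1)$ for the other two. We obtain

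$$
\|r_3\|_{\dot B^{d/2-2}_{2,\infty}}\lesssim\big(|U^\ell|_{d/2}+\mathsf K\big)\big(\mathsf K+|u^h|_{d/2}\big).
$$

The first factor is $O(E)$ in $L^4_T$ and the second is $O(H)$ in $L^2_T$. Therefore

$$
2^{j(d/2-1)}\|\dot\Delta_jr_3\|_{Y_j}\lesssim2^{j(d-3)/2}\|\dot\Delta_jr_3\|_{L^{4/3}L^2}\lesssim2^{j/2}EH,
$$

and we sum over $j\le0$. ∎

### 4.2. Bilinear estimates

The next lemma is a version of the usual transference principle.

**Lemma 4.4.** *Let $f\in X_j^\kappa$ have spectrum in the $j$-th annulus. Then on $[0,T]$*

$$
f(t)=\int m_\omega(t)e^{i\kappa t\Lambda}f_\omega\,d\omega,\qquad
|m_\omega|\le1,\qquad\int\|f_\omega\|\,d\omega\lesssim\|f\|_{X_j^\kappa},
$$

*where the $f_\omega$ have spectrum in the same annulus.*

*Proof.* Normalize $\|f\|_{X_j^\kappa}=1$ and put $\phi=e^{-i\kappa t\Lambda}f$. Write $\partial_t\phi=h_1+h_2$ with $\|h_1\|_{L^1L^2}+2^{-j}\|h_2\|_{L^2L^2}\le2$. After a projection, both terms have spectrum in the annulus. The function

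$$\phi_1(t)=\int_0^T\mathbf 1_{\{\omega<t\}}e^{-4^j(t-\omega)}h_1(\omega)\,d\omega$$

is a superposition of the required kind, and $\|\phi_1\|_{L^\infty L^2}+2^j\|\phi_1\|_{L^2L^2}\lesssim1$. The difference $\phi_2=\phi-\phi_1$ satisfies $\partial_t\phi_2=h_2+4^j\phi_1$. Hence

$$\|\phi_2\|_{L^\infty L^2}+2^j\|\phi_2\|_{L^2L^2}+2^{-j}\|\partial_t\phi_2\|_{L^2L^2}\lesssim1.$$

Extend $\phi_2$ by $e^{4^jt}\phi_2(0)$ for $t<0$ and by $e^{-4^j(t-T)}\phi_2(T)$ for $t>T$. The bound then holds on $\mathbb R$. Since $\int(4^j+4^{-j}\omega^2)^{-1}d\omega=\pi$, Cauchy–Schwarz shows that the Fourier transform of $\phi_2$ in time has $L^1_\omega L^2$ norm $O(1)$. Fourier inversion finishes the proof. ∎

In the following lemma, $W$ and $W'$ denote components of $(a,q)$.

**Lemma 4.5.** *For $j,k\le0$ and $l\in\mathbb Z$,*

$$
\|W_kW'_j\|_{L^2L^2}\lesssim2^{ks}A_kA_j\qquad(k\le j),
\tag{4.7}
$$

$$
\begin{aligned}
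\|W_kv_j\|_{L^2L^2}&\lesssim2^{\min(j,k)(d-1)/2}A_kV_j,\\
\|\dot\Delta_l(W_kv_j)\|_{L^2L^2}&\lesssim2^{l(d-1)/2}A_kV_j.
\end{aligned}
\tag{4.8}
$$

*A derivative on either factor costs $2^k$ or $2^j$, respectively.*

*Proof.* For $d=2$, Lemma 4.4 and (A.7) give $\|W_k\|_{L^4L^\infty}\lesssim2^{3k/4}A_k$. Since $\|W_j'\|_{L^4L^2}\lesssim2^{-j/2}A_j$ and $k\le j$, (4.7) follows.

In the other cases, Lemma 4.4 reduces the claim to products $e^{it\Lambda}f\cdot e^{i\kappa t\Lambda}h$, where $\kappa=1$ for (4.7) and $\kappa=0$ for (4.8). Opposite signs are handled by complex conjugation. We use the argument of [15]. By Plancherel and Cauchy–Schwarz, the squared $L^2(\mathbb R^{1+d})$ norm of the product is at most $C\|f\|^2\|h\|^2\sup\mathfrak m$, where

$$
\mathfrak m(\tau,\xi)=\int_{\zeta\in\operatorname{supp}\hat f,\ \xi-\zeta\in\operatorname{supp}\hat h}
\delta_0\big(\tau-|\zeta|-\kappa|\xi-\zeta|\big)\,d\zeta.
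$$

Let $d=3$ and $\kappa=1$. In the coordinates $r=|\zeta|$ and $r'=|\xi-\zeta|$, the volume element is $2\pi rr'|\xi|^{-1}dr\,dr'$, and $|r-r'|\le|\xi|$. On the set $r+r'=\tau$, the variable $r$ ranges over an interval of length at most $\min(|\xi|,C2^k)$. Thus

$$\mathfrak m\lesssim2^{k+j}\min(1,2^k/|\xi|).$$

This is $O(4^k)$ if $k\ge j-3$. It is also $O(4^k)$ if $k<j-3$, because then $|\xi|\gtrsim2^j$. This proves (4.7).

Let $\kappa=0$. A sphere meets a cube of side $R$ in a set of area $O(R^{d-1})$. Hence $\mathfrak m\lesssim R^{d-1}$ whenever one of the two spectra lies in such a cube, which gives the first bound in (4.8). For the second, decompose both spectra into cubes of side $2^l$. After applying $\dot\Delta_l$, each cube interacts with $O(1)$ others, and we sum by Cauchy–Schwarz.

The same proofs apply to differentiated factors. ∎

Bernstein's inequality gives $\|v_k\|_{L^2L^\infty}\lesssim2^{k(d/2-1)}V_k$. Together with Lemma 4.5 and $s\le(d-1)/2$, this shows that any two components $f,h$ of $(a,q,v)$ satisfy

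$$\|f_kh_j\|_{L^2L^2}\lesssim e_kN_j\qquad(k\le j\le0).$$

The spectrum of $f_kh_j$ lies in a ball of radius $C2^j$. Summing over $k$ and $j$, we obtain

$$
\|f^\ell h^\ell\|_{2,\theta}\lesssim EL_\theta\quad(\theta>0),\qquad
\|f^\ell\nabla h^\ell\|_{2,\sigma-1}\lesssim EL_\sigma.
\tag{4.9}
$$

The second estimate is where $\sigma>1$ is used.

The forcing of vorticity by sound needs a stronger bound, since the output must be measured at the index $d/2-1$.

**Lemma 4.6.** *Every product of a component of $p$ with a component of $\nabla v^\ell$ satisfies*

$$\|p\,\nabla v^\ell\|_{Y^{d/2-1}}\lesssim E^2.$$

*Proof.* It suffices to show, for $j,k\le0$, that

$$\|q_k\nabla v_j\|_{Y^{d/2-1}}\lesssim2^{ks}2^{j(d/2-1)}A_kV_j.$$

We omit the factor $A_kV_j$ below. By (4.8),

$$
\|\dot\Delta_l(q_k\nabla v_j)\|_{Y_l}\lesssim2^{j-l}\,2^{\min(j,k,l)(d-1)/2}.
\tag{4.10}
$$

If $k\le j-5$, only $l=j+O(1)$ contributes, and the norm is $\lesssim2^{j(d/2-1)}2^{k(d-1)/2}$. If $j\le k-5$, only $l=k+O(1)$ contributes, and the norm is

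$$\lesssim2^{k(d/2-2)}2^{j(d+1)/2}\le2^{j(d/2-1)}2^{k(d-1)/2}.$$

Both bounds suffice because $s\le(d-1)/2$.

Now let $|j-k|\le4$, so that $l\le k+O(1)$. For $d=3$, (4.10) gives $\sum_l2^{l/2+k}\lesssim2^{3k/2}$, as required. For $d=2$, the right side of (4.10) is $\lesssim2^{k-l/2}$. By Bernstein's inequality we also have

$$
\|\dot\Delta_l(q_k\nabla v_j)\|_{L^1L^2}\lesssim2^l\|q_k\|_{L^2L^2}\|\nabla v_j\|_{L^2L^2}\lesssim2^{l-k}.
$$

The geometric mean of these two bounds is $2^{l/4}$. Its sum over $l$ is $\lesssim2^{k/4}=2^{ks}$. ∎

### 4.3. The low-frequency estimate

**Lemma 4.7.** *We have*

$$
\sum_{j\le0}e_j\lesssim\mathcal E_1(U_0)+E^2,\qquad
L_\sigma\lesssim|U_0|^\ell_\sigma+E(L_\sigma+H).
$$

*Proof.* By Lemma 4.2, it is enough to prove

$$
\|(F,\mathbb Qg)\|_{Y^s}+\|\mathbb Pg\|_{Y^{d/2-1}}\lesssim E^2,\qquad
\|(F,g)\|_{Y^\sigma}\lesssim E(L_\sigma+H).
$$

The remainders in (4.4) are covered by (4.6), since $\mathbb P\nabla r_2=0$ and $d/2-1\le s\le\sigma$.

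Let $\theta\in\{s,\sigma\}$. Write $G(b)=b^2\big(\tfrac12G''(0)+\widetilde G(b)\big)$ with $\widetilde G(0)=0$. By (A.3), (A.4), (4.1) and (4.9),

$$
\|G(b)\|_{2,\theta}\lesssim\|b^2\|_{2,\theta}+\|b\|^2_{L^4L^\infty}\|b\|_{\infty,\theta}\lesssim EL_\theta.
$$

Thus (2.3) and (4.9) give

$$\|(\operatorname{div}(bu^\ell),\nabla G(b))\|_{Y^\theta}\lesssim EL_\theta.$$

The term $\nabla G(b)$ does not contribute to $\mathbb Pg$.

Since $p$ is a gradient, the convection term can be written as

$$
u^\ell\cdot\nabla u^\ell=\nabla\big(\tfrac12|p|^2+p\cdot v^\ell\big)+v^\ell\cdot\nabla v^\ell+\sum_{n=1}^dp^{(n)}\big(\partial_nv^\ell-\nabla v^{\ell,(n)}\big),
$$

where $(n)$ denotes the $n$-th component. The gradient is annihilated by $\mathbb P$ and is $O(E^2)$ in $Y^s$ by (4.9). The other two terms are $O(E^2)$ in $Y^{d/2-1}$. For the last one this is Lemma 4.6, and for the middle one it follows from

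$$\|v^\ell\cdot\nabla v^\ell\|_{1,d/2-1}\lesssim\|v^\ell\|^2_{2,d/2}.$$

The whole convection term is $O(EL_\sigma)$ in $Y^\sigma$ by (4.9).

It remains to treat the viscous term. By (2.3), (A.1) and (4.1),

$$
\|I(b)\mathcal Au^\ell\|_{Y^{d/2-1}}\lesssim\|I(b)\mathcal Au^\ell\|_{4/3,(d-3)/2}
\lesssim\|b\|_{4,d/2}\|u^\ell\|_{2,(d+1)/2}\lesssim E^2.
$$

By (A.5),

$$
\|I(b)\mathcal Au^\ell\|_{2,\sigma-1}\lesssim\|b\|_{L^\infty L^\infty}\|u^\ell\|_{2,\sigma+1}+\|b\|_{\infty,\sigma}\|\nabla u^\ell\|_{L^2L^\infty}\lesssim EL_\sigma.
$$

This completes the proof. ∎

### 4.4. The high-frequency estimate

**Lemma 4.8.** *If $\eta$ is small, then for $\theta\in\{s,\sigma\}$,*

$$
H\lesssim\mathsf K(0)+EL_\theta,\qquad\int_0^T\mathsf D\,dt\lesssim\mathsf K(0)+\sqrt T\,E^2.
$$

*Proof.* Let $j\ge1$. To avoid losing a derivative of the density, we extract the transport term. From $F=-\operatorname{div}(a^hu+bu^h+bu^\ell)$ we get

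$$\nabla F_j=-(u\cdot\nabla)\nabla a_j+\varrho_j,$$

with

$$
\begin{aligned}
\varrho_j={}&(u\cdot\nabla)\nabla\dot\Delta_jb-[\dot\Delta_j,u\cdot\nabla]\nabla a^h\\
&-\dot\Delta_j\Big(\sum_n\nabla u^{(n)}\partial_na^h+\nabla(a^h\operatorname{div}u)+\nabla\operatorname{div}(bu^h+bu^\ell)\Big).
\end{aligned}
$$

In (4.3) we integrate the transport term by parts, and we use $\|F_j\|\lesssim2^{-j}\|\nabla F_j\|$ for the term $(F_j,a_j)$. This gives $\frac d{dt}\mathcal L_j+c\mathcal L_j\le CR_j$, where

$$
R_j=\|g_j\|+\|\varrho_j\|+\|\nabla u\|_{L^\infty}\mathcal L_j+\|u\|_{L^\infty}\|(\nabla a_j,\nabla u_j)\|.
$$

The velocity equation gives

$$\frac d{dt}\|u_j\|+c4^j\|u_j\|\le\|\nabla a_j\|+\|g_j\|.$$

Fix a small $c_1>0$ and put $\widetilde{\mathsf K}=\sum_{j\ge1}2^{j(d/2-1)}(\mathcal L_j+c_1\|u_j\|)$. Then $\widetilde{\mathsf K}\approx\mathsf K$ and

$$
\frac d{dt}\widetilde{\mathsf K}+c\mathsf D\le C\sum_{j\ge1}2^{j(d/2-1)}R_j.
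\tag{4.11}
$$

We now bound the sum. By (4.1) and (4.2),

$$|\nabla u|_{d/2}\lesssim E+\mathsf D,\qquad\|u\|_{L^\infty}\lesssim E+\sqrt{\mathsf K\mathsf D}.$$

Note that $\dot\Delta_jb=0$ for $j\ge2$ and $\dot\Delta_1b=\dot\Delta_0a_1$. By (A.1), (A.3), (A.6) and (4.5), all terms except those coming from $bu^\ell$ and $g_\flat$ contribute at most a constant times

$$
(E+\mathsf D)\mathsf K+(E+\sqrt{\mathsf K\mathsf D})\sqrt{\mathsf K\mathsf D}+E\mathsf D\lesssim E\mathsf D.
$$

For the two remaining terms, we use that $U^\ell$ has bounded spectrum and that $\theta+1\ge d/2$. By (A.3) and (A.4),

$$
\begin{aligned}
|bu^\ell|^h_{d/2+1}+|g_\flat|^h_{d/2-1}
&\lesssim\big|\big(bu^\ell,\ u^\ell\cdot\nabla u^\ell,\ I(b)\mathcal Au^\ell,\ G(b)\big)\big|_{\theta+1}\\
&\lesssim E|U^\ell|_{\theta+1}.
\end{aligned}
$$

For small $\eta$, the term $E\mathsf D$ is absorbed in (4.11), and

$$\frac d{dt}\widetilde{\mathsf K}+c\mathsf D\le CE|U^\ell|_{\theta+1}.$$

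The function $|U^\ell|_{\theta+1}$ has $L^2_T$ norm $O(L_\theta)$. Integrating the inequality with $\theta=s$ gives the second assertion. Multiplying it by $\widetilde{\mathsf K}$ and integrating gives $H^2\lesssim\mathsf K(0)^2+EHL_\theta$, which implies the first. ∎

*Proof of Proposition 4.1.* Add the estimates of Lemmas 4.7 and 4.8, with $\theta=s$ for the first inequality and $\theta=\sigma$ for the second. ∎

### 4.5. Proof of Theorem 3.1 and Corollary 3.2

By scaling we may take $\nu=1$. Proposition A.1(i) gives a unique maximal solution on $[0,T^*)$. For $T<T^*$, the equations imply $\partial_tU\in L^1(0,T;\dot B^{d/2-1}_{2,1})$. Therefore the solution lies in the class (3.1), and $E(T)$ is finite and continuous in $T$, with $E(0^+)\lesssim\mathcal E_1(U_0)$.

If $c$ is small, Proposition 4.1 and a continuity argument give

$$E(T)\le C\mathcal E_1(U_0)<\eta\qquad\text{for all }T<T^*.$$

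Since $L_\sigma+H\le E<\infty$, the last term in the second inequality of Proposition 4.1 can be absorbed. Hence $L_\sigma+H\le C\mathcal Z_1(U_0)$, and (3.2) holds on $[0,T^*)$.

Suppose that $T^*<\infty$. By Lemma 4.8, (4.1) and (4.2),

$$
u\in L^1(0,T^*;\dot B^{d/2+1}_{2,1})\cap L^2(0,T^*;\dot B^{d/2}_{2,1}),\qquad
a\in L^\infty(0,T^*;\dot B^{d/2}_{2,1}).
$$

The equations then give $\partial_tU\in L^1(0,T^*;\dot B^{d/2-1}_{2,1})$, so $U(t)$ converges in $\dot B^{d/2-1}_{2,1}$ as $t\to T^*$.

Apply (A.6) to the equation $\partial_ta+u\cdot\nabla a=-(1+a)\operatorname{div}u$. It gives $\sum_j2^{jd/2}\sup_{t<T^*}\|a_j(t)\|<\infty$. Thus $a(t)$ also converges in $\dot B^{d/2}_{2,1}$, and the limit satisfies $|a|\le\frac12$. Proposition A.1(i) now extends the solution beyond $T^*$, a contradiction. This proves Theorem 3.1.

For the corollary, take $\sigma=2$. We have $\mathcal E_\nu(U_0)\lesssim\nu^{-\gamma}\varepsilon$ and $\mathcal Z_\nu(U_0)\lesssim\varepsilon$. Since $\nu\le1$, (3.2) yields

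$$|a(t)|^\ell_s+|a(t)|^\ell_2+|a(t)|^h_{d/2}\lesssim\varepsilon.$$

As $s\le1\le d/2\le2$, it follows that $|a(t)|_1+|a(t)|_{d/2}\lesssim\varepsilon$. These norms control $\|\nabla a\|_{L^2}$ and $\|a\|_{L^\infty}$. ∎

## 5. Optimality of the exponent

We prove Theorem 3.3 by constructing the beam described in the introduction. It is a Knapp-type wave packet in the scaling of Zabolotskaya and Khokhlov [20].

Use the enthalpy $\varpi=\int_1^\rho P'(r)r^{-1}dr$ as an unknown, and write

$$S(\varpi)=P'(\rho)=1+P''(1)\varpi+O(\varpi^2).$$

For $\rho$ near $1$, system (1.1) reads

$$
\partial_t\varpi+u\cdot\nabla\varpi+S(\varpi)\operatorname{div}u=0,\qquad
\partial_tu+u\cdot\nabla u+\nabla\varpi=\nu\rho^{-1}\mathcal Au.
$$

**Step 1. The profile.** Choose $\psi\in C_c^\infty(\mathbb R)$ with $\min(\Gamma\psi'')=-1$. Choose $\chi\in C_c^\infty(\mathbb R^{d-1})$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball. Let $w(\tau,\zeta,y)$ solve

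$$w_\tau+\Gamma ww_\zeta=0,\qquad w(0,\zeta,y)=\chi(y)\psi'(\zeta).$$

By the method of characteristics, $w$ is smooth for $\tau<1$ and is supported in a fixed compact set in $(\zeta,y)$. Its integral in $\zeta$ remains zero, so $\Phi=\int_{-\infty}^\zeta w$ is also compactly supported.

For $|y|\le1$,

$$
\int|w_\zeta(\tau,\zeta,y)|^2d\zeta=\int\frac{\psi''(r)^2}{1+\tau\Gamma\psi''(r)}\,dr.
$$

Near a minimum point $r_0$ of $\Gamma\psi''$, the denominator is at most $1-\tau+C(r-r_0)^2$. Consequently,

$$\|w_\zeta(\tau)\|_{L^2(d\zeta\,dy)}\to\infty\qquad\text{as }\tau\to1.\tag{5.1}$$

**Step 2. The approximate solution.** Write $x=(x_1,x')$. Let $K\ge1$ and $\delta=K\nu$, with $\delta$ small. Define

$$
\phi=\delta\,\Phi(\delta t,\ x_1-t,\ \sqrt\nu\,x'),\qquad
\bar u=\nabla\phi,\qquad
\bar\varpi=-\partial_t\phi-\tfrac12|\nabla\phi|^2.
$$

Then $\partial_t\bar u+\bar u\cdot\nabla\bar u+\nabla\bar\varpi=0$ exactly.

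We take $(\bar\varpi,\bar u)|_{t=0}$ as initial data. They are smooth, compactly supported and irrotational, and

$$
\|U_0\|_{H^m}\le C_m\,\delta\nu^{-(d-1)/4}=C_mK\nu^\gamma,
\tag{5.2}
$$

where $C_m$ depends only on $m,d,P,\psi,\chi$. By (5.1), we can fix $\tau_*<1$ such that

$$\|w_\zeta(\tau_*)\|_{L^2}\ge2MC_m+1.\tag{5.3}$$

Set $t_*=\tau_*/\delta$, so that $t_*\le1/\nu$.

From now on, $C_*$ denotes constants that may depend on $\tau_*$ but not on $K$ or $\nu$. We write $\|\cdot\|_*$ for the $H^3$ norm in the variables $(x_1,y)$, where $y=\sqrt\nu\,x'$. In these variables the physical gradient is $\nabla=(\partial_1,\sqrt\nu\,\nabla_y)$, whose coefficients are at most one.

We have

$$\bar\varpi=\delta w-\delta^2\big(\Phi_\tau+\tfrac12w^2\big)-\tfrac12\delta^2\nu|\nabla_y\Phi|^2.$$

Up to errors of size $C_*(\delta^3+\delta\nu)$ in $\|\cdot\|_*$,

$$
\begin{aligned}
\partial_t\bar\varpi&\simeq-\delta w_\zeta+\delta^2(2w_\tau+ww_\zeta),\\
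\bar u\cdot\nabla\bar\varpi&\simeq\delta^2ww_\zeta,\\
S(\bar\varpi)\operatorname{div}\bar u&\simeq\delta w_\zeta+P''(1)\delta^2ww_\zeta.
\end{aligned}
$$

The right sides add up to $2\delta^2(w_\tau+\Gamma ww_\zeta)=0$. The sum $\mathcal R$ of the left sides therefore satisfies

$$\|\mathcal R\|_*\le C_*(\delta^3+\delta\nu)\qquad\text{on }[0,t_*].$$

**Step 3. The error estimate.** Let $(\varpi,u)$ be the local solution given by Proposition A.1(ii). The differences $f=\varpi-\bar\varpi$ and $h=u-\bar u$ vanish initially and satisfy

$$
\begin{aligned}
\partial_tf+u\cdot\nabla f+S(\varpi)\operatorname{div}h
&=-h\cdot\nabla\bar\varpi-(S(\varpi)-S(\bar\varpi))\operatorname{div}\bar u-\mathcal R,\\
\partial_th+u\cdot\nabla h+\nabla f-\nu\mathcal Ah
&=-h\cdot\nabla\bar u-\nu I(a)\mathcal Ah+\nu\rho^{-1}\mathcal A\bar u.
\end{aligned}
$$

Work on a subinterval of $[0,t_*]$ on which $\|(f,h)\|_*\le\delta$. There $\|(\varpi,u)\|_*+\|\partial_t\varpi\|_{L^\infty}\le C_*\delta$. With $\partial^\beta$ denoting derivatives in $(x_1,y)$, put

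$$
\mathcal N^2=\sum_{|\beta|\le3}\int\big(S(\varpi)^{-1}|\partial^\beta f|^2+|\partial^\beta h|^2\big)\,dx_1dy\approx\|(f,h)\|_*^2.
$$

Apply $\partial^\beta$ to the two equations and test them with $S(\varpi)^{-1}\partial^\beta f$ and $\partial^\beta h$. The terms containing $\operatorname{div}\partial^\beta h$ and $\nabla\partial^\beta f$ cancel. We use the commutator bound

$$\|[\partial^\beta,f']f''\|_{L^2}\lesssim\|f'\|_{H^3}\|f''\|_{H^2}\qquad(|\beta|\le3,\ d\le3).$$

With it, the transport terms, the commutators and the terms linear in $(f,h)$ on the right contribute at most $C_*\delta\mathcal N^2$.

The operator $-\nu\mathcal A$ yields the dissipation $\min(\mu,1)\nu\|\nabla h\|_*^2$. After one integration by parts and the same commutator bound, the term $\nu I(a)\mathcal Ah$ contributes at most

$$C_*\nu\delta\,\|\nabla h\|_*\big(\|\nabla h\|_*+\mathcal N\big).$$

For small $\delta$, this is controlled by the dissipation and by $C_*\delta\mathcal N^2$. Finally, $\|\nu\rho^{-1}\mathcal A\bar u\|_*\le C_*\nu\delta$. Altogether,

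$$\frac d{dt}\mathcal N^2\le C_*\delta\mathcal N^2+C_*(\delta^3+\delta\nu)\mathcal N.$$

Since $\delta t_*<1$, Gronwall's lemma gives

$$\|(f,h)\|_*\le C_*(\delta^2+\nu)=C_*\delta\,(K\nu+K^{-1}).\tag{5.4}$$

Choose first $K$ large and then $\nu_0$ small, so that the right side is at most $\delta/2$. By continuity and Proposition A.1(ii), the solution exists on $[0,t_*]$ and satisfies (5.4) there.

**Step 4. Amplification.** By (5.3) and (5.4), with $\nu_0$ smaller if necessary,

$$
\|\partial_1\varpi(t_*)\|_{L^2(dx_1dy)}\ge\delta\|w_\zeta(\tau_*)\|_{L^2}-C_*\delta^2-\frac\delta2\ge2MC_m\delta.
$$

Now $\partial_1\rho=\rho P'(\rho)^{-1}\partial_1\varpi$, and $\rho P'(\rho)^{-1}\ge\frac12$ for small $\delta$. Returning to the variable $x$ and using (5.2), we obtain

$$\|\nabla\rho(t_*)\|_{L^2}\ge MC_m\,\delta\nu^{-(d-1)/4}\ge M\|U_0\|_{H^m}.$$

This proves Theorem 3.3 with $K_0=C_mK$. ∎

## Appendix A. Analytic tools

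The following inequalities are standard consequences of Bony's decomposition; see [1, Chapter 2]. The product and composition estimates also hold in Chemin–Lerner norms, with Hölder's rule for the time exponents. We use $\|f\|_{L^\infty}\lesssim|f|_{d/2}$ and $\||f|_\theta\|_{L^r_T}\le\|f\|_{r,\theta}$ throughout.

If $\theta_1,\theta_2\le d/2$ and $\theta_1+\theta_2>0$, then

$$|fh|_{\theta_1+\theta_2-d/2}\lesssim|f|_{\theta_1}|h|_{\theta_2}.\tag{A.1}$$

If $\theta_1,\theta_2\le d/2$ and $\theta_1+\theta_2\ge0$, then

$$\|fh\|_{\dot B^{\theta_1+\theta_2-d/2}_{2,\infty}}\lesssim|f|_{\theta_1}|h|_{\theta_2}.\tag{A.2}$$

Let $\theta>0$, and let $\Psi$ be smooth on $[-\frac12,\frac12]$ with $\Psi(0)=0$. Then

$$|fh|_\theta\lesssim\|f\|_{L^\infty}|h|_\theta+\|h\|_{L^\infty}|f|_\theta,\tag{A.3}$$

$$|\Psi(f)|_\theta\lesssim|f|_\theta\qquad\text{if }\|f\|_{L^\infty}\le\tfrac12,\tag{A.4}$$

$$\|f\nabla h\|_{2,\theta}\lesssim\|f\|_{L^\infty L^\infty}\|h\|_{2,\theta+1}+\|f\|_{\infty,\theta+1}\|h\|_{L^2L^\infty}.\tag{A.5}$$

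For $-d/2<\theta\le d/2$,

$$\sum_j2^{j\theta}\|[\dot\Delta_j,u\cdot\nabla]f\|\lesssim|\nabla u|_{d/2}|f|_\theta.\tag{A.6}$$

In dimension two, if $f$ has spectrum in the $k$-th annulus, the Strichartz estimate [14] gives

$$\|e^{\pm it\Lambda}f\|_{L^4(\mathbb R;L^\infty)}\lesssim2^{3k/4}\|f\|.\tag{A.7}$$

**Proposition A.1.** *Let $\nu>0$ be fixed and $\inf\rho_0>0$.*

*(i) ([7]) If $a_0\in\dot B^{d/2}_{2,1}$ and $u_0\in\dot B^{d/2-1}_{2,1}$, then for some $T>0$ system (1.1) has a unique solution with $\inf\rho>0$ and*

$$
a\in C([0,T];\dot B^{d/2}_{2,1}),\qquad u\in C([0,T];\dot B^{d/2-1}_{2,1})\cap L^1(0,T;\dot B^{d/2+1}_{2,1}).
$$

*(ii) (See [16].) If $U_0\in H^3$, there is a unique local solution with $U\in C([0,T];H^3)$ and $u\in L^2(0,T;H^4)$. It can be continued as long as its $H^3$ norm stays bounded and $\rho$ stays close to $1$.*
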